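\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\sN}{{\mathcal{N}}}
\newcommand{\sL}{{\mathcal{L}}}
\newcommand{\sA}{{\mathcal{A}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The Parameterized Complexity of Knot Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that deciding whether a knot in a closed hyperbolic 3-manifold bounds a surface of genus at most $g$ is {\bf W[1]}-hard with respect to $g$. Under the Exponential Time Hypothesis it cannot be done in time $f(g)\,t^{o(g/\log g)}$, where $t$ is the number of tetrahedra. We also show that approximating the genus within any constant factor is {\bf W[1]}-hard under randomized reductions.
\end{abstract}
\maketitle

\section{Introduction} \label{intro}

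This paper is about the cost of finding a spanning surface of small genus for a knot in a large 3-manifold. We show that, under standard hypotheses, the genus must appear in the exponent of the running time of any algorithm. This remains so for hyperbolic manifolds.

Haken \cite{Haken} gave an algorithm to recognize the unknot, and Schubert \cite{Schubert} extended it to one that computes the genus. Hass, Lagarias and Pippenger \cite{HLP} placed unknot recognition in {\bf NP}. Agol, Hass and Thurston \cite{AHT} then proved that the genus problem is {\bf NP}-complete when the ambient manifold is part of the input. Lackenby \cite{Lackenby} showed that for knots in the 3-sphere it lies in {\bf co-NP}, and Lackenby and Yazdi \cite{LY} did the same for any fixed closed orientable manifold. So the hardness found in \cite{AHT} is tied to the growth of the manifold.

The genus grows as well in \cite{AHT}. The surface there has a handle for every variable and every clause of a boolean expression, so its genus is comparable to the number $t$ of tetrahedra. This leaves room for an algorithm with running time such as $2^g\,t^{O(1)}$. There is some geometric reason to hope for one. In a hyperbolic manifold the area of a minimal surface is bounded by its genus, and Lackenby and Tsvietkova \cite{LT} proved that there are only polynomially many essential surfaces of a fixed Euler characteristic. We show that the hope is unfounded.

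Throughout, $M$ is a closed, orientable, triangulated 3-manifold and $K$ is a simple closed curve in its 1-skeleton. The {\em genus} $g(K)$ is the least genus of an embedded, connected, orientable surface with boundary $K$. The {\em singular genus} $s(K)$ is defined in the same way, using continuous maps of surfaces whose boundary goes homeomorphically to $K$. Each is infinite if no such surface exists, and $s(K)\le g(K)$. We study the following problem.

\begin{tabbing}
PARAMETER: \= \kill
Problem: \> 3-MANIFOLD KNOT GENUS\\
INSTANCE: \> A manifold $M$ with $t$ tetrahedra, a knot $K$ in $M$,\\
\> and an integer $g\ge 0$.\\
PARAMETER: \> $g$.\\
QUESTION: \> Is $g(K)\le g$?
\end{tabbing}

In Section~\ref{hard} we prove

\begin{theorem} \label{thmw1}
{\sc 3-MANIFOLD KNOT GENUS} is {\bf W[1]}-hard, even when $M$ is hyperbolic.
\end{theorem}

The same reduction gives a quantitative bound.

\begin{theorem} \label{thmeth}
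Assume the Exponential Time Hypothesis. Then for no computable function $f$ can {\sc 3-MANIFOLD KNOT GENUS} be solved in time $f(g)\,t^{o(g/\log g)}$, even when $M$ is hyperbolic.
\end{theorem}

In Section~\ref{approx} we show that settling for an approximation does not help.

\begin{theorem} \label{thmgap}
Fix $\gamma\ge 1$. Distinguishing knots with $g(K)\le g$ from knots with $s(K)>\gamma g$ is {\bf W[1]}-hard under randomized reductions, even when $M$ is hyperbolic.
\end{theorem}

The proofs pass through a combinatorial object that we call a network, described in Section~\ref{networks}. In Section~\ref{knots} we turn a network into a knot in a manifold with boundary. We use the thickened branching surfaces of \cite{AHT}, and their idea of reading off a solution from mod 2 degrees. The difference is that our branching surface has many pieces, of which a least genus surface uses very few. In Section~\ref{hyperbolic} we close up the manifold by Davis's reflection construction \cite{Davis83} in place of doubling. This makes it hyperbolic and multiplies its size by only a constant.

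The closest parameterized result that we know is due to Burton, Cabello, Kratsch and Pettersson \cite{BCKP}. They proved {\bf W[1]}-hardness of finding a 2-sphere in a 2-complex, with the number of triangles as the parameter.

\medskip
{\bf Remarks:}
\begin{enumerate}
\item These theorems sharpen the hardness theorem of \cite{AHT}, but they are more modest than the results of that paper. Our aim had been the four-dimensional version of its problem: whether sliceness of a knot in the 3-sphere is decidable, and whether its smooth four-ball genus is computable. We did not succeed, and nothing below bears on those two questions.

\item All our lower bounds on genus are proved for $s(K)$. So the theorems also hold for the singular genus, and for the least genus of a smooth or locally flat surface in $M\times[0,1]$ bounded by $K\times\{1\}$.

\item The second question at the end of \cite{AHT} asks for certificates of lower bounds on genus. The reduction in Theorem~\ref{thmw1} is many-one. So if $g(K)>g$ always had a certificate that could be checked in time $f(g)\,t^{O(1)}$, then the absence of a $k$-clique in a graph with $n$ vertices would have one that could be checked in time $f'(k)\,n^{O(1)}$.
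\end{enumerate}

\section{Networks} \label{networks}

We refer to \cite{Cygan} for parameterized complexity. A {\em parameterized reduction} takes an instance of size $n$ with parameter $k$, runs in time $f(k)\,n^{O(1)}$, and produces an equivalent instance whose parameter is bounded by a computable function of $k$. A problem is {\bf W[1]}-hard if there is such a reduction to it from the problem of finding a $k$-clique in a graph. The Exponential Time Hypothesis asserts that for some $\delta>0$ there is no algorithm for 3-SAT in $n$ variables running in time $O(2^{\delta n})$.

A {\em network} $\sN$ consists of the following data.
\begin{itemize}
\item A finite directed graph with vertices $1,\dots,p$ and edge set $E\neq\emptyset$, having no loops and no isolated vertices. We write $d_i$ for the valence of $i$.
\item A finite alphabet $\Sigma_e$ for each edge $e$.
\item A {\em list} $L_i\subset\prod_{e\ni i}\Sigma_e$ for each vertex $i$.
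\item An integer {\em weight} $h_i\ge 1$ for each vertex $i$.
\end{itemize}
Its {\em size} and {\em target genus} are
$$
|\sN|=\sum_i (|L_i|+1)(h_i+d_i), \qquad g_0(\sN)=|E|+\sum_i h_i .
$$
The target genus does not depend on the lists, which in our applications account for almost all of the size.

A {\em solution} is a choice of one tuple from each list such that, on every edge, the tuples at the two ends have the same entry.

A {\em parity solution} is a choice of subsets $Z_i\subset L_i$, each of odd cardinality, with the following property. For every edge $e$, with ends $i$ and $j$, and every $a\in\Sigma_e$, the number of tuples in $Z_i$ with $e$-entry $a$ is congruent mod 2 to the number of such tuples in $Z_j$. Its {\em cost} is $\sum_i h_i|Z_i|$.

A parity solution in which every $Z_i$ has one element is the same thing as a solution. So if $\sN$ has no solution, every parity solution costs more than $\sum_i h_i$.

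The next two sections are devoted to the following statement.

\begin{theorem} \label{transfer}
From a network $\sN$ one can construct, in time polynomial in $|\sN|$, a closed orientable hyperbolic 3-manifold $M$ with $O(|\sN|)$ tetrahedra and a knot $K$ in its 1-skeleton, with these properties.
\begin{enumerate}
\item If $\sN$ has a solution then $g(K)\le g_0(\sN)$.
\item If $s(K)\le g<\infty$ then $\sN$ has a parity solution of cost at most $g-|E|$.
\end{enumerate}
\end{theorem}

\begin{corollary} \label{exact}
$\sN$ has a solution if and only if $g(K)\le g_0(\sN)$, and also if and only if $s(K)\le g_0(\sN)$.
\end{corollary}

\section{From networks to knots} \label{knots}

We first construct a manifold with boundary. Take an oriented circle $c_i$ for each vertex $i$. Take an oriented circle $c_{e,a}$ for each edge $e$ and each letter $a$ that occurs as the $e$-entry of a listed tuple. To these circles we attach compact, connected, oriented surfaces, called {\em blocks}.

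The {\em root block} $F_0$ is a planar surface with $p+1$ boundary curves. One of them is left free, and the others are attached to $c_1,\dots,c_p$ preserving orientation.

For each vertex $i$ and each tuple $\tau\in L_i$ there is a block $F_{i,\tau}$ of genus $h_i$ with $d_i+1$ boundary curves. One of these is attached to $c_i$, reversing orientation. For each edge $e$ at $i$, another is attached to $c_{e,\tau_e}$. This attachment preserves orientation if $i$ is the tail of $e$ and reverses it if $i$ is the head.

Since $p\ge 2$, every block has negative Euler characteristic:
\begin{equation} \label{chi}
-\chi(F_0)=p-1, \qquad -\chi(F_{i,\tau})=2h_i+d_i-1 .
\end{equation}

Now thicken each block $F$ to $F\times[-1,1]$. If $\nu$ boundary curves are attached to a circle $c$, thicken $c$ to a solid torus $U_c=c\times D_c$, where $D_c$ is a polygon with $2\nu+2$ sides. Choose $\nu$ disjoint sides of $D_c$. For each boundary curve $b$ attached to $c$, glue $b\times[-1,1]$ to the product of $c$ with one of these sides, using a different side each time. We may choose the direction of the interval separately for each $b$, and we choose it so that the gluing reverses orientation.

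The result is a compact, connected, oriented 3-manifold $N$. Let $\sA\subset N$ be the union of the gluing annuli. The knot $K$ is the free boundary curve of $F_0\times\{0\}$.

A surface of genus $h$ with $d$ boundary curves has a triangulation with $O(h+d)$ triangles in which each boundary curve has three edges. Cut the polygons $D_c$ into triangles too. Then $N$ is a union of $O(|\sN|)$ triangular prisms. Two barycentric subdivisions give a simplicial triangulation in which $K$ lies in the 1-skeleton and $\partial N$ is a full subcomplex.

\begin{lemma} \label{upper}
If $\sN$ has a solution then $K$ bounds an embedded orientable surface of genus $g_0(\sN)$ in $N$.
\end{lemma}

\begin{proof}
Take the middle surfaces $F\times\{0\}$ of the root block and of the $p$ blocks given by the solution. Each circle $c$ receives either no boundary curve of these blocks, or exactly two, with opposite orientations. In the second case join the two curves by the annulus $c\times\alpha$, where $\alpha$ is an arc across $D_c$.

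This gives an embedded oriented surface $S$ with boundary $K$. It is connected, since every chosen block is joined to the root. By \eqref{chi} and the identity $\sum_i d_i=2|E|$,
$$
-\chi(S)=(p-1)+\sum_i(2h_i+d_i-1)=2g_0(\sN)-1 . \qedhere
$$
\end{proof}

For the converse we need a standard fact about degrees.

\begin{lemma} \label{odd}
Let $Q$ and $F$ be compact connected surfaces with non-empty boundary, and let $\phi:(Q,\partial Q)\to(F,\partial F)$ have odd degree. Then $\chi(Q)\le\chi(F)$.
\end{lemma}

\begin{proof}
Use $\FF_2$ coefficients. If $u\in H^1(F,\partial F)$ is non-zero, duality gives $v\in H^1(F)$ with $\langle u\cup v,[F]\rangle=1$. Then $\langle\phi^*u\cup\phi^*v,[Q]\rangle=1$, so $\phi^*u\ne0$. Thus $H^1(F,\partial F)$ injects into $H^1(Q,\partial Q)$. These spaces have dimensions $1-\chi(F)$ and $1-\chi(Q)$.
\end{proof}

\begin{lemma} \label{lower}
Let $S$ be a compact, connected, orientable surface of genus at most $g$, and let $f:S\to N$ carry $\partial S$ homeomorphically to $K$. Then $\sN$ has a parity solution of cost at most $g-|E|$.
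\end{lemma}

\begin{proof}
The annuli of $\sA$ are two-sided and disjoint from $K$. So we may assume that $f$ is transverse to $\sA$, and then $f^{-1}(\sA)$ is a finite set of disjoint simple closed curves in the interior of $S$. Among all such pairs $(S,f)$ of genus at most $g$, choose one with the fewest curves.

Suppose that one of the curves is null-homotopic in the annulus to which it maps. Cut $S$ along it, and cap off the two new boundary curves by disks mapped to parallel copies of that annulus, one on each side. Keep the component containing $\partial S$. This lowers the number of curves and does not raise the genus, a contradiction. So every curve maps to a non-zero power of the core of its annulus.

Cut $S$ along the curves into {\em pieces}. Each piece has non-empty boundary, and maps into one thickened block or one solid torus $U_c$. The core of each annulus has infinite order in the fundamental groups on both of its sides, and $K$ is essential in $F_0$. Hence no piece is a disk, and every piece has $\chi\le0$.

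For a block $F$, project the pieces that map into $F\times[-1,1]$ to $F$. Their boundaries go to $\partial F$, so their union has a mod 2 degree. Call $F$ {\em odd} if this degree is $1$. For each boundary curve $b$ of $F$, the degree of $F$ equals, mod 2, the total degree of the curves that map to $b$. Taking $b=K$ shows that the root is odd.

The pieces that map into $U_c$ form a surface, whose boundary is zero in $H_1(U_c;\FF_2)$. So an even number of odd blocks is attached to each circle $c$. Put
$$
Z_i=\{\tau\in L_i : F_{i,\tau} \mbox{ is odd}\}.
$$
The condition at $c_i$ says that $|Z_i|$ is odd. The conditions at the circles $c_{e,a}$ are the remaining requirements for a parity solution.

Over each odd block lies at least one piece of odd degree. Apply Lemma~\ref{odd} to one such piece for each odd block, and use $\chi\le 0$ for all other pieces. Since $|Z_i|\ge1$ and $d_i\ge1$, we obtain
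\begin{align*}
2g-1\ \ge\ -\chi(S) &\ge (p-1)+\sum_i|Z_i|(2h_i+d_i-1)\\
&\ge (p-1)+\sum_i(d_i-1)+2\sum_i h_i|Z_i|\\
&= 2|E|-1+2\sum_i h_i|Z_i| . \qedhere
\end{align*}
\end{proof}

The next section uses one more property of $N$.

\begin{lemma} \label{atoroidal}
$N$ is aspherical, and $\pi_1(N)$ is torsion-free and has no subgroup isomorphic to $\ZZ^2$.
\end{lemma}

\begin{proof}
The annuli $\sA$ present $N$ as a graph of aspherical spaces with $\pi_1$-injective edge maps. So $N$ is aspherical, and therefore $\pi_1(N)$ is torsion-free.

Let $T$ be the Bass--Serre tree. Its vertices are alternately of block type and of circle type, and all vertex stabilizers are free. A block has $\chi<0$, so its boundary subgroups form a malnormal collection. Hence two distinct edges at a vertex of block type have stabilizers that meet trivially. It follows that no non-trivial element fixes a path of length three.

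A subgroup $A\cong\ZZ^2$ cannot fix a vertex. So it contains a hyperbolic element, and acts by translations on the axis of that element. This action has non-trivial kernel, which is a contradiction.
\end{proof}

\section{Making the manifold hyperbolic} \label{hyperbolic}

The double of $N$ contains essential tori, because $N$ contains essential annuli. We avoid them by reflecting $N$ in small disks of its boundary.

A simplicial complex is {\em flag-no-square} if every set of pairwise adjacent vertices spans a simplex, and every cycle of length four has a diagonal. We use the following subdivision $\sL$ of the triangulated surface $\partial N$, which is due to Dranishnikov \cite{Dranishnikov}; see also \cite{PS}.

The vertices of $\sL$ are the old vertices $v$, the midpoints $m_e$ of the old edges, and three interior points $w_{v,T}$ in each old triangle $T$, one for each corner $v$ of $T$. Its edges are
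\begin{itemize}
\item $v\,m_e$ for $v\in e$, and $v\,w_{v,T}$ for $v\in T$,
\item $m_e\,w_{v,T}$ for $v\in e\subset T$,
\item $w_{v,T}\,w_{v',T}$ for distinct corners $v,v'$ of $T$.
\end{itemize}
These cut each old triangle into ten. From the list one checks that every 3-cycle bounds a triangle and that no four vertices are pairwise adjacent. One also checks that two non-adjacent vertices have at most two common neighbors, and that when there are two, they are adjacent. So $\sL$ is flag-no-square.

Give the old vertices color 1, the midpoints color 2, and the three interior points of each old triangle the colors 3, 4 and 5. Adjacent vertices get different colors.

The {\em panel} of a vertex of $\sL$ is its closed star in the barycentric subdivision of $\sL$. For $x\in N$, let $V_x\subset\FF_2^5$ be the span of the coordinate vectors indexed by the colors of the panels containing $x$. Define
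$$
M=(\FF_2^5\times N)/\!\sim, \qquad (a,x)\sim(a',x)\ \mbox{ when }\ a-a'\in V_x .
$$

A point of $\partial N$ lies in one, two or three panels, all of different colors. Near it the copies of $N$ fit together like half-spaces, quadrants or octants. So $M$ is a closed 3-manifold. It is connected because all five colors occur. It is orientable, as we see by orienting $\{a\}\times N$ according to the parity of the number of non-zero coordinates of $a$.

We identify $N$ with the copy $\{0\}\times N$. The map $(a,x)\mapsto x$ is then a retraction $r:M\to N$.

Since $\partial N$ is a full subcomplex, the subdivision of $\partial N$ extends over $N$ by taking joins. This multiplies the number of tetrahedra by a bounded factor. There are 32 copies of $N$, so $M$ has a triangulation with $O(|\sN|)$ tetrahedra, and it can be written down in polynomial time.

\begin{lemma} \label{hyp}
$M$ is hyperbolic.
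\end{lemma}

\begin{proof}
Let $\pi=\pi_1(N)$, and let $\tilde\sL$ be the preimage of $\sL$ in the universal cover of $N$. Let $W$ be the right-angled Coxeter group with one generator for each vertex of $\tilde\sL$, in which two generators commute when the vertices are adjacent. The group $\pi$ permutes the generators freely.

Since $N$ is aspherical and $\sL$ is flag, Davis's theorem \cite[Section 11.1]{DavisBook} says that $M$ is aspherical and that $\pi_1(M)$ is a subgroup of $W\rtimes\pi$. By geometrization \cite{MT}, it suffices to show that $W\rtimes\pi$ has no subgroup $A\cong\ZZ^2$.

First, $W$ has no such subgroup. A covering map is injective on closed stars, so a 4-cycle in $\tilde\sL$ projects to a 4-cycle in $\sL$. That cycle has a diagonal, and the two triangles which the diagonal creates lift. So every 4-cycle in $\tilde\sL$ has a diagonal. By Moussong's theorem \cite{Moussong}, the subgroup $W_X$ generated by any finite set $X$ of vertices is word-hyperbolic. Every finitely generated subgroup of $W$ lies in some $W_X$.

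Now suppose that $A\cong\ZZ^2$ lies in $W\rtimes\pi$. By Lemma~\ref{atoroidal} it does not inject into $\pi$, so it contains a non-trivial element $w\in W$.

Deleting the generators outside $X$ is a retraction $W\to W_X$, and it carries $W_Y$ into $W_{X\cap Y}$. So an element that is conjugate into both $W_X$ and $W_Y$ is conjugate into $W_{X\cap Y}$. Hence there is a unique smallest set $X$ such that $w$ is conjugate in $W$ into $W_X$. This set is finite and non-empty.

Since $A$ centralizes $w$, the image of $A$ in $\pi$ preserves $X$. But $\pi$ is torsion-free and acts freely on the vertices, so this image is trivial. Thus $A\subset W$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
The manifold $M$ has the required size and is hyperbolic by Lemma~\ref{hyp}. Property (1) follows from Lemma~\ref{upper}, since $N\subset M$. For property (2), compose a singular spanning surface in $M$ with the retraction $r$ and apply Lemma~\ref{lower}.
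\end{proof}

\section{{\sc 3-MANIFOLD KNOT GENUS} is {\bf W[1]}-hard} \label{hard}

We reduce from the following problem.

\begin{tabbing}
PARAMETER: \= \kill
Problem: \> PARTITIONED SUBGRAPH ISOMORPHISM\\
INSTANCE: \> A graph $P$ with $k$ edges, and a graph $G$ with $n$ vertices,\\
\> partitioned into sets $V_x$ indexed by the vertices $x$ of $P$.\\
PARAMETER: \> $k$.\\
QUESTION: \> Are there vertices $v_x\in V_x$ such that $v_xv_y$ is an edge of $G$\\
\> whenever $xy$ is an edge of $P$?
\end{tabbing}

This is {\bf W[1]}-hard, already when $P$ is a complete graph \cite{Cygan}. Marx \cite{Marx} proved that, under the Exponential Time Hypothesis, it cannot be solved in time $f(P)\,n^{o(k/\log k)}$ for any computable function $f$.

\begin{proof}[Proof of Theorems~\ref{thmw1} and~\ref{thmeth}]
Isolated vertices of $P$ can be discarded, so we assume that $P$ has $q\le 2k$ vertices and $k\ge1$.

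The graph of our network is obtained from $P$ by putting a new vertex in the middle of each edge. Orient its edges arbitrarily and give every vertex weight $1$. An edge that meets an old vertex $x$ has alphabet $V_x$. The list at $x$ consists of the constant tuples $(v,\dots,v)$ with $v\in V_x$. The list at the midpoint of $xy$ consists of the pairs $(u,v)\in V_x\times V_y$ such that $uv$ is an edge of $G$.

The solutions of this network $\sN$ are exactly the required choices of the $v_x$. It has $2k$ edges and $q+k$ vertices, so
$$
3k\le g_0(\sN)\le 5k, \qquad |\sN|=O(kn^2).
$$
Theorem~\ref{transfer} and Corollary~\ref{exact} give an equivalent instance of {\sc 3-MANIFOLD KNOT GENUS} in a hyperbolic manifold, with $g=g_0(\sN)$ and $t=O(kn^2)$. This is a parameterized reduction, which proves Theorem~\ref{thmw1}.

An algorithm with running time $f(g)\,t^{o(g/\log g)}$ would now solve the original instance in time $f'(k)\,n^{o(k/\log k)}$. This proves Theorem~\ref{thmeth}.
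\end{proof}

\section{Approximating the genus} \label{approx}

The reduction above separates genus $g$ only from genus $g+1$. To get a larger gap we begin with a problem for which parity solutions are the natural relaxation. Fix an integer $\Gamma\ge1$.

\begin{tabbing}
PARAMETER: \= \kill
Problem: \> $\Gamma$-GAP DECODING\\
INSTANCE: \> Vectors $a_1,\dots,a_n,b\in\FF_2^m$ and an integer $k\ge1$.\\
PARAMETER: \> $k$.\\
QUESTION: \> Is $b$ a sum of at most $k$ of the $a_\nu$,\\
\> or is it not a sum of at most $\Gamma k$ of them?
\end{tabbing}

It is promised that one of the two alternatives holds. For every $\Gamma$ this problem is {\bf W[1]}-hard \cite{BBE}, where it appears as the gap version of maximum likelihood decoding.

A surface of small genus cannot check $m$ coordinates one at a time. We therefore hash the vectors down to a few short blocks, and check each block by a chain of partial sums. This is a familiar device in parameterized reductions; compare \cite{ALW}.

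\begin{proof}[Proof of Theorem~\ref{thmgap}]
Take $\Gamma=\lceil 2\gamma\rceil$ and an instance of $\Gamma$-GAP DECODING. Put
$$
a_0=0, \qquad \ell=\lceil\log_2(n+1)\rceil, \qquad \rho=\Gamma k+2 .
$$
Choose a linear map $\Pi:\FF_2^m\to(\FF_2^\ell)^\rho$ uniformly at random, and write $\Pi_1,\dots,\Pi_\rho$ for its components.

The network has {\em selectors} $\sigma_i$ of weight $3\rho$ and {\em adders} $\alpha_{i,j}$ of weight $1$, where $1\le i\le k$ and $1\le j\le\rho$. There is an edge from $\sigma_i$ to each $\alpha_{i,j}$, and an edge from $\alpha_{i,j}$ to $\alpha_{i+1,j}$ when $i<k$. Every alphabet is $\FF_2^\ell$.

The list at $\sigma_i$ is the set $\{\Pi a_\nu : 0\le\nu\le n\}$, with $\Pi_ja_\nu$ as the entry on the edge to $\alpha_{i,j}$. The list at $\alpha_{i,j}$ consists of all tuples satisfying
\begin{equation} \label{adder}
x+y=z .
\end{equation}
Here $x$ is the entry on the edge from $\sigma_i$, $y$ is the entry on the edge from $\alpha_{i-1,j}$, and $z$ is the entry on the edge to $\alpha_{i+1,j}$. When $i=1$ we read $y$ as $0$, and when $i=k$ we read $z$ as $\Pi_jb$.

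Each list has $O(n^2)$ elements, so $|\sN|=O(\Gamma k^2n^2)$. The target genus is
$$
g=g_0(\sN)=(2k-1)\rho+k\rho+3k\rho\le 6k\rho ,
$$
which depends only on $k$ and $\gamma$. Let $M$ and $K$ be given by Theorem~\ref{transfer}.

Suppose that $b$ is a sum of at most $k$ of the vectors. Pad the sum with copies of $a_0$ to exactly $k$ terms. The terms and their partial sums give a solution of $\sN$. So $g(K)\le g$, whatever $\Pi$ was chosen.

Suppose instead that $b$ is not a sum of at most $\Gamma k$ of the vectors. There are at most $(n+1)^{\Gamma k}\le 2^{\ell\Gamma k}$ such sums $u$. For each of them $b+u\ne0$, so $\Pi u=\Pi b$ with probability $2^{-\ell\rho}$. Hence, with probability at least $1-2^{-2\ell}\ge 3/4$, no such sum has $\Pi u=\Pi b$. Assume that this event occurs.

Consider any parity solution. Assign to an edge the sum, in $\FF_2^\ell$, of the entries on that edge of all the tuples chosen at one of its ends. By the parity condition both ends give the same value. An odd number of tuples is chosen at each adder, so these values satisfy \eqref{adder}, with the same constants when $i=1$ or $i=k$. Adding the equations over $i$ gives
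$$
\sum_{i=1}^k\ \sum_{\tau\in Z_{\sigma_i}}\tau=\Pi b .
$$
The left side is the image under $\Pi$ of a sum of at most $\sum_i|Z_{\sigma_i}|$ of the vectors $a_\nu$. So $\sum_i|Z_{\sigma_i}|>\Gamma k$, and the cost of the parity solution exceeds
$$
3\rho\,\Gamma k\ \ge\ 6\gamma k\rho\ \ge\ \gamma g .
$$
By Theorem~\ref{transfer}(2), $s(K)>\gamma g$. We have thus given a randomized parameterized reduction with one-sided error at most $1/4$.
\end{proof}

\section{Open questions}

We close with three problems that our methods do not reach.

\medskip
1. Can the factor $\log g$ be removed from Theorem~\ref{thmeth}? It is inherited from Marx's theorem, and a direct topological construction might avoid it.

\medskip
2. Does Theorem~\ref{thmgap} remain true with $\gamma g$ replaced by an arbitrary computable function of $g$?

\medskip
3. Is there an algorithm to decide whether a knot in the 3-sphere is slice, or to compute its smooth four-ball genus? Dunfield and Gong \cite{DG} settle sliceness for almost all of the knots in their census, and note that no algorithm is known in either the smooth or the topological category.

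\end{document}
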